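\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{Quantum to classical transition on the invariant curves of a mixed system:\\
the noise threshold is $D\sim\hbar^{3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much noise keeps the Wigner function of the kicked harmonic oscillator close in $L^1$ to the classical distribution, when the initial coherent state is centered on a KAM curve with nonzero twist. For a diffusion constant $\hbar^{3/2}\lesssim D\le\hbar^{\epsilon}$, we prove that the largest distance during the first $D^{-1+\epsilon}$ kicks is of exact order $\zeta=\hbar^2/(D\sqrt{\hbar+D})$. This agrees with the known scaling parameter $\chi\propto\hbar^2/D^{3/2}$ only if $D\gtrsim\hbar$. The distance tends to zero if and only if $D\gg\hbar^{3/2}$, so the correspondence survives below the threshold $\hbar^{4/3}$ of the general theory. For $D\ll\hbar$ we obtain the time profile of the distance with explicit constants. Without noise, the separation time is proportional to $\hbar^{-1/6}$.
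\end{abstract}

\maketitle

\section{Introduction}

The emergence of classical mechanics from quantum mechanics can be studied precisely in phase space. One evolves the same initial Gaussian as a Wigner function and as a classical probability density, and compares the two. They coincide for linear systems, and nonlinear forces drive them apart. In a chaotic system this takes a time that is only logarithmic in the effective Planck constant $\hbar$ \cite{Berman}. An environment can restore the agreement \cite{ZurekPaz}, and the quantitative problem is to find how strong the noise has to be.

Pattanayak, Sundaram and Greenbaum \cite{Pat} conjectured that in chaotic systems the answer depends on a single composite parameter. Toscano, de Matos Filho and Davidovich \cite{TMD} tested this on the kicked harmonic oscillator (KHO), using the distance after $n$ kicks,
\begin{equation}
\cD_n=\int d{\bf x}\,\left|W_n({\bf x})-W_n^{cl}({\bf x})\right| .
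\end{equation}
In the chaotic regime they found it proportional to $\chi=K\hbar^2/4D^{3/2}$, where $K$ is the kick amplitude and $D$ the diffusion constant. Toscano and Wisniacki \cite{TW} reported the same law for regular and mixed dynamics when $\chi<1$, and proposed that $\chi$ governs the transition for every kind of dynamics. Their evidence consists of simulations and of a first order expansion in $\chi$, whose coefficient depends on $n$, $\hbar$ and $D$ and is not estimated. Without noise they observed a separation time that is a power of $\hbar$, with a fitted exponent.

Rigorous results came later, for flows in continuous time. Hern\'andez, Ranard and Riedel \cite{HRR1} bounded the error in bounded observables by $Ct(\hbar^2D^{-3/2}+\hbar^{1/2})$. Related estimates hold in Hilbert--Schmidt norm \cite{GZ}, in trace norm \cite{Li} and for degenerate noise \cite{Smith}. These bounds make no assumption on the type of dynamics. They grow with time, and they give no long-time information when $D\lesssim\hbar^{4/3}$. An example with an exponential instability shows that the exponent $4/3$ cannot be improved in general \cite{HRR2}.

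In this paper we find the sharp law for regular orbits of the KHO. The initial coherent state is centered on a KAM curve, and the rest of the phase space may be mixed. We consider all $n\le D^{-1+\epsilon}$, which is almost the whole time $1/D$ that the noise needs to carry the state a finite distance from the curve. For $\hbar^{3/2}\lesssim D\le\hbar^\epsilon$ we prove that the maximum of $\cD_n$ is bounded above and below by constant multiples of
\begin{equation}
\label{zeta}
\zeta=\frac{\hbar^2}{D\sqrt{\hbar+D}}=\frac{4\chi}{K}\sqrt{\frac{D}{\hbar+D}} .
\end{equation}
For $D\ll\hbar^{3/2}$ the maximum diverges. Thus the law of Ref.~\cite{TW} holds for $D\gtrsim\hbar$, with no growth in time, and fails for weaker noise. For example, if $D=\hbar^{7/5}$ then $\chi$ diverges as $\hbar^{-1/10}$, while the maximum of $\cD_n$ vanishes as $\hbar^{1/10}$. Since $\cD_n\sup|O|$ bounds the error in any observable with Weyl symbol $O$, the upper bound can be compared directly with that of Ref.~\cite{HRR1}. At $D=\hbar$, for instance, it replaces an error $n\hbar^{1/2}$ by an error $\hbar^{1/2}$, valid up to $n=\hbar^{-1+\epsilon}$.

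Several ingredients are known. The Airy profile of a Wigner function across a curved torus is due to Berry \cite{Berry}, and the damping of its fringes by a reservoir was analyzed semiclassically by Ozorio de Almeida \cite{Ozorio}. A wave packet is known to lose its Gaussian form once it is stretched by a factor $\hbar^{-1/6}$ \cite{packets}, and the example of Ref.~\cite{HRR2} is built on this fact. For the Kerr oscillator with photon loss, Raza {\it et al.} \cite{Raza} derived an Airy approximation in a mean-field treatment and checked it numerically. They concluded that the loss must grow with the size of the system in order to remove the Wigner negativity. This is the closest antecedent of the short-time part of our analysis. We also use the enhancement of diffusion by shear \cite{RY} and two-scale averaging \cite{BLP}. Our contribution is a controlled asymptotic formula for $\cD_n$ in a nonintegrable system. Its error is small relative to $\zeta$, both at the threshold and long after the packet has wrapped around the curve.

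Section~\ref{sec:model} describes the model and shows that the quantum corrections of successive kicks largely cancel along an invariant curve. Section~\ref{sec:short} treats the localized packet and gives the separation time (Theorem~\ref{thm:sep}). Section~\ref{sec:long} treats long times and gives the scaling law (Theorem~\ref{thm:main}). Section~\ref{sec:final} discusses the results and their limits.

\section{Model: the kicked harmonic oscillator near an invariant curve}
\label{sec:model}

\subsection{The quantum and classical evolutions}

We use dimensionless coordinates ${\bf x}=(q,p)$ with $[\hat q,\hat p]=i\hbar$. In Ref.~\cite{TW} this $\hbar$ is called $\hbar_{\rm eff}=2\eta^2$. A period consists of the kick $\exp(-iK\cos\hat q/\hbar)$, with $K>0$, followed by the harmonic motion, which is a clockwise rotation ${\bf R}$ by an angle $\alpha$. The classical map is
\begin{equation}
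\Phi(q,p)={\bf R}\,(q,\;p+K\sin q).
\end{equation}
The reservoir produces an isotropic diffusion. It commutes with the rotation and contributes a factor $e^{D\Delta}$ per period, where $\Delta=\partial_q^2+\partial_p^2$.

Put $\hat k=-i\partial_p$. The kick acts on the Wigner function as $\exp[-(2iK/\hbar)\sin q\,\sin(\hbar\hat k/2)]$. With ${\cal U}f=f\circ\Phi^{-1}$, the exact evolutions are therefore
\begin{equation}
\label{evol}
W_{n+1}=e^{D\Delta}\,{\cal U}\,e^{\cal H}W_n,\qquad
W^{cl}_{n+1}=e^{D\Delta}\,{\cal U}\,W^{cl}_n,\qquad
{\cal H}=iK\sin q\left[\hat k-\frac2\hbar\sin\frac{\hbar\hat k}{2}\right].
\end{equation}
Both start from the Gaussian $W_0$ with center ${\bf x}_0$ and covariance $(\hbar/2){\bf 1}$. Each factor in Eq.~(\ref{evol}) is a contraction in $L^2$. The truncated Moyal series satisfies, by the Taylor and Plancherel theorems,
\begin{equation}
\label{moyal}
{\cal H}_J=-K\sin q\sum_{r=1}^{J-1}\frac{(\hbar/2)^{2r}}{(2r+1)!}\,\partial_p^{2r+1},\qquad
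\|({\cal H}-{\cal H}_J)f\|_2\le C\hbar^{2J}\|\partial_p^{2J+1}f\|_2 .
\end{equation}

Throughout, $\hbar$ is small and $0\le D\le1$. The constants $c$ and $C$, and those implicit in $O(\cdot)$, $\lesssim$ and $\asymp$, are independent of $\hbar$, $D$ and $n$. They may depend on all other fixed parameters.

\subsection{The classical dynamics near an invariant curve}

We assume that ${\bf x}_0={\bf X}(0)$ lies on a smooth embedded closed curve ${\bf X}(\theta)$, of period $2\pi$, with
\begin{equation}
\label{dioph}
\Phi({\bf X}(\theta))={\bf X}(\theta+\omega),\qquad |e^{im\omega}-1|\ge c|m|^{-C}\quad(m\in\mathbb Z\setminus\{0\}).
\end{equation}
The Birkhoff normal form theorem \cite{FK} then gives the following. For each $J\ge3$ there is a smooth chart ${\bf x}=\kappa(\theta,I)$ of an annulus around the curve, with Jacobian one and $\kappa(\theta,0)={\bf X}(\theta)$, such that
\begin{equation}
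\label{bnf}
\kappa^{-1}\circ\Phi\circ\kappa=T+O(I^J),\qquad T(\theta,I)=(\theta+\omega+b(I),\,I).
\end{equation}
Here $b(I)=\beta I+O(I^2)$ is a polynomial, and the twist $\beta$ does not depend on the chart. Our second and last assumption is $\beta\ne0$.

Such curves exist for the parameters $\alpha=\pi/3$, $0<K<2/\sqrt3$ studied in Ref.~\cite{TW}. Indeed, the orbits obey $q_{n+1}+q_{n-1}=2q_n\cos\alpha+K\sin\alpha\,\sin q_n$. The frequency of a small oscillation of amplitude $a$ is therefore given by $2\cos\omega=2\cos\alpha+K\sin\alpha\,(1-a^2/8)+O(a^4)$. The origin is elliptic with frequency in $(0,\pi/3)$, so it has no resonance of order four or less, and its first Birkhoff coefficient is nonzero. By the KAM theorem, such a point is surrounded by a set of positive area made of curves that satisfy both assumptions \cite{KAM}.

Let $\Omega({\bf u},{\bf v})=u_1v_2-u_2v_1$. The results involve the curve through $\omega$, $\beta$ and
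\begin{equation}
g(\theta)=|{\bf X}'(\theta)|^2,\qquad \Gamma(\theta)=\Omega({\bf X}'(\theta),{\bf X}''(\theta)).
\end{equation}
We write $g_0=g(0)$ and $\Gamma_*=\max|\Gamma|$, and a bar denotes an angular mean. Since $\Gamma$ is $g^{3/2}$ times the curvature, $\Gamma_*>0$.

Near the central orbit ${\bf x}_n=(q_n,p_n)={\bf X}(n\omega)$ we use the coordinates $y=\theta-n\omega$ and $I$. For $n\ge1$ we define
\begin{equation}
\label{scales}
L_n=\sqrt{\hbar+Dn},\qquad \ell_n=\sqrt{\hbar+Dn^3},\qquad w_n=\frac{\ell_n}{n},\qquad \lambda_n=\frac{\hbar^2}{w_n^3}.
\end{equation}
The packet will turn out to occupy the region $|y|\lesssim nL_n$, $|I|\lesssim L_n$. It varies on the scale $\ell_n$ along the curve and on the scale $w_n$ across it. We shall often use $w_n\le L_n\le\ell_n\le nL_n$ and $Dn\le w_n^2$.

\subsection{The evolution along the central orbit}

We first solve an auxiliary problem. We replace $\Phi$ by its tangent map $M_n=\Phi'({\bf x}_n)$, and ${\cal H}$ by its cubic term evaluated at ${\bf x}_n$. The classical density is then a Gaussian $\gamma_n$ of covariance $\Sigma_n$. The Wigner function is obtained from it by the Fourier multiplier $\exp[i\hbar^2Z_n({\bf k})/24]$, where $\Sigma_0=(\hbar/2){\bf 1}$, $Z_0=0$ and
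\begin{equation}
\label{rec}
\Sigma_{n+1}=M_n\Sigma_nM_n^T+2D{\bf 1},\qquad
Z_{n+1}({\bf k})=Z_n(M_n^T{\bf k})+K\sin q_n\,(M_n^T{\bf k})_p^3 .
\end{equation}
Let $\cD_n^{\rm lin}$ be the $L^1$ distance between these two functions. It does not depend on the linear frame, and we compute it in the frame $(y,I)$. There $M_n$ is the shear $B(y,I)=(y+\beta I,I)$.

The sum that defines the cubic form $Z_n$ telescopes. For a map $F$ with Jacobian one, put $S_F[{\bf u}]=\Omega(F'{\bf u},F''[{\bf u},{\bf u}])$. The chain rule gives
\begin{equation}
\label{cocycle}
S_{F_2\circ F_1}[{\bf u}]=S_{F_1}[{\bf u}]+S_{F_2}[F_1'{\bf u}].
\end{equation}
This is the transformation law of a symplectic connection, familiar from deformation quantization \cite{Bayen}. For the KHO, $S_\Phi[{\bf u}]=-K\sin q\;u_q^3$.

Associate with ${\bf k}=(k_1,k_2)$ the vector ${\bf u}=(k_2,-k_1)$, so that $M_n^T{\bf k}$ corresponds to $M_n^{-1}{\bf u}$. Let $Z_{j,n}$ be the contribution of the kicks $j,\dots,n-1$ to $Z_n$, and let $m=n-j$. By Eq.~(\ref{cocycle}), $Z_{j,n}$ equals $-S_{\Phi^m}$ at ${\bf x}_j$, evaluated on the preimage of ${\bf u}$. The maps $\Phi^m\circ\kappa$ and $\kappa\circ T^m$ agree to second order on $I=0$. Applying Eq.~(\ref{cocycle}) to both gives
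\begin{equation}
\label{telescope}
Z_{j,n}({\bf k})=S_\kappa(j\omega,0)[(k_I+m\beta k_y,-k_y)]-S_\kappa(n\omega,0)[(k_I,-k_y)]-m\,b''(0)\,k_y^3 .
\end{equation}
The coefficient of $k_y^rk_I^{3-r}$ is therefore $O(n^r)$, which is smaller by a factor $n$ than the term by term estimate. Equivalently,
\begin{equation}
\label{cubicbound}
\hbar^2Z_{j,n}({\bf k})=\lambda_n\,\tilde Z(\ell_nk_y,\,w_nk_I),
\end{equation}
where $\tilde Z$ is a cubic form with bounded coefficients. We also have $S_\kappa(\theta,0)[(1,0)]=\Gamma(\theta)$. Hence the case $m=1$, $k_y=0$ of Eq.~(\ref{telescope}) reads, on the curve,
\begin{equation}
\label{cobound}
K\sin q\;(\partial_pI)^3=\Gamma(\theta)-\Gamma(\theta+\omega).
\end{equation}

For a real cubic form $Z$ on $\mathbb R^2$, let $\Xi(Z)$ be the $L^1$ norm of the inverse Fourier transform of $(e^{iZ(\xi)}-1)e^{-|\xi|^2/2}$. Then $\cD_n^{\rm lin}=\Xi(\hbar^2Z_n\circ\Sigma_n^{-1/2}/24)$. The function being transformed depends smoothly on $Z$ in Schwartz space. It vanishes only at $Z=0$, where its differential is injective. So on bounded sets $\Xi$ is Lipschitz and $\Xi(Z)\asymp\|Z\|$. We need the special case
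\begin{equation}
\label{Psi}
\Psi(z)=\Xi(z\xi_1^3)=\int dx\left|\int\frac{d\xi}{2\pi}\,(e^{iz\xi^3}-1)\,e^{-\xi^2/2+i\xi x}\right|
=\sqrt{\frac2\pi}\,(1+4e^{-3/2})\,|z|+O(z^2).
\end{equation}
The coefficient of $|z|$ is the $L^1$ norm of the third derivative of the standard Gaussian.

The function $\Psi$ is even. It increases strictly for $z\ge0$, because a further Gaussian convolution lowers $z$ after rescaling, and strictly reduces the $L^1$ norm of a function that changes sign. It is also unbounded. Indeed, the Airy--Gaussian convolution in Eq.~(\ref{Psi}) has a fixed $L^2$ norm and a supremum $O(|z|^{-1/3})$, so its $L^1$ norm diverges.

\begin{lemma}
\label{lem:lin}
Fix $A>0$. If $\lambda_n\le A$, then $\cD_n^{\rm lin}\le C\lambda_n$. If in addition $n\to\infty$ and $Dn/\hbar\to0$, then $\cD_n^{\rm lin}=\Psi(z_n)+o(\lambda_n)$, where
\begin{equation}
\label{zn}
z_n=\frac{\hbar^2\,\Gamma(n\omega)}{24\,s_n^3},\qquad
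s_n^2=\frac{\hbar}{2\beta^2g_0\,n^2}+\frac23\,\bar g\,Dn .
\end{equation}
\end{lemma}

\pf Let ${\sf g}=(\kappa'^T\kappa')^{-1}$ on the curve. This matrix is uniformly positive, its determinant is one, and ${\sf g}_{II}=g$. We have
\begin{equation}
\label{Sigma}
\Sigma_n=B^n\Big[\frac\hbar2\,{\sf g}(0)+2D\sum_{j=1}^nB^{-j}{\sf g}(j\omega)(B^{-j})^T\Big](B^n)^T .
\end{equation}
For $m\ge2$ and $0\le t_0\le1$, with $\bar t=t_0+(m-1)/2$, the twist condition gives
\begin{equation}
\label{hypo}
\sum_{i=0}^{m-1}[k_I+(t_0+i)\beta k_y]^2=m(k_I+\bar t\beta k_y)^2+\frac{m(m^2-1)}{12}\beta^2k_y^2\ge c\,(mk_I^2+m^3k_y^2).
\end{equation}
Hence ${\bf k}^T\Sigma_n{\bf k}\gtrsim\hbar[k_y^2+(k_I+n\beta k_y)^2]+D(nk_I^2+n^3k_y^2)$, the case $n=1$ being immediate. On the ellipse ${\bf k}^T\Sigma_n{\bf k}=1$ it follows that
\[
|k_y|\lesssim\ell_n^{-1},\qquad |k_I|\lesssim w_n^{-1},\qquad |k_I+n\beta k_y|\lesssim\hbar^{-1/2}.
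\]
Together with Eq.~(\ref{cubicbound}), this proves the first claim.

On the same ellipse, Eq.~(\ref{telescope}) with $j=0$ gives
\[
\hbar^2Z_n=-\hbar^2\Gamma(n\omega)k_I^3+O(\lambda_n/n+\hbar^{1/2}).
\]
The error is $o(\lambda_n)$ in the stated limit, because $\lambda_n=\hbar^{1/2}(n^{-2}+Dn/\hbar)^{-3/2}$. After a rotation of $\xi=\Sigma_n^{1/2}{\bf k}$ we have $k_I=\xi_1/\tilde s_n$, with $\tilde s_n^2=\det\Sigma_n/(\Sigma_n)_{yy}$. From Eq.~(\ref{Sigma}) and the equidistribution of $j\omega$,
\[
(\Sigma_n)_{yy}=\frac\hbar2\beta^2g_0n^2[1+o(1)]+O(Dn^3),\qquad
\det\Sigma_n=\frac{\hbar^2}4+\frac13\hbar D\beta^2g_0\bar g\,n^3[1+o(1)]+O(D^2n^4).
\]
Thus $\tilde s_n/s_n\to1$, and the Lipschitz property of $\Xi$ completes the proof. \epf

\section{The quantum-classical separation at short times: the separation time without reservoir}
\label{sec:short}

We now compare $\cD_n$ with $\cD_n^{\rm lin}$. The quantum propagator is not a contraction in $L^1$. We therefore construct solutions that are accurate to a high power of $\hbar$, and apply the $L^2$ contraction only to the final remainder. We keep $D\ge0$ in this construction, since it is also the first part of the argument with noise.

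\subsection{Approximate solutions}

A single integer $J$ fixes the order of all truncations. We call a quantity {\it negligible} if it is $O(\hbar^M)$, where $M$ can be made arbitrarily large by the choice of $J$.

Let $\psi(I)$ be a cutoff supported in a thin annulus and equal to one near $I=0$. A function $f(y,I)$ on $\mathbb R^2$ defines a phase space function
\begin{equation}
({\cal J}_nf)(\kappa(\theta,I))=\psi(I)\sum_{m\in\mathbb Z}f(\theta+2\pi m-n\omega,I),\qquad \|{\cal J}_nf\|_1\le\|f\|_1 .
\end{equation}
We write ${\cal H}_J$ and $\Delta$ in the coordinates $(\theta,I)$ and extend their coefficients to all $I$ with bounded derivatives. The step $n\to n+1$ is represented by three substeps, each with $0\le s\le1$:
\begin{equation}
\label{sub}
{\rm(a)}\ \ \partial_sf={\cal H}_Jf,\qquad
{\rm(b)}\ \ \partial_sf=-b(I)\partial_yf,\qquad
{\rm(c)}\ \ \partial_sf=D\Delta f .
\end{equation}
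The coefficients are taken at $\theta=n\omega+y$ in (a) and at $\theta=(n+1)\omega+y$ in (c). The classical evolution omits (a).

\begin{lemma}
\label{lem:transfer}
Let $f$ be defined from $n=1$ for at most $\hbar^{-2}$ steps. Suppose that for some $\sigma>0$ independent of $J$, and for all $j\ge0$ and multi-indices ${\bf a}$,
\begin{equation}
\label{crude}
\|I^j\partial^{\bf a}f\|_1\le C_{j{\bf a}}\,\hbar^{\sigma j-2|{\bf a}|/3}.
\end{equation}
Suppose that the residuals of $f$ in Eq.~(\ref{sub}) and its jumps between substeps are negligible in $L^1$, together with their first two derivatives. If $\|W_1-{\cal J}_1f_1\|_2$ is negligible, then so is $\|W_n-{\cal J}_nf_n\|_1$. The same holds for the classical evolution.
\end{lemma}

\pf On the cylinder, the supremum of a function is bounded by the $L^1$ norms of its derivatives up to order two. So the residuals and jumps give negligible $L^2$ errors. There are three other errors in each step. Derivatives of $\psi$ are supported away from $I=0$, and their contribution is negligible by Eq.~(\ref{crude}) with $j$ large. The truncation in Eq.~(\ref{moyal}) contributes $O(\hbar^{2J-2(2J+3)/3})=O(\hbar^{2J/3-2})$. By the mean value theorem, replacing $\Phi$ by $T$ contributes at most $C\sup|I|^J|\nabla{\cal J}_nf|=O(\hbar^{\sigma(J-2)-2})$. The exact substeps are $L^2$ contractions, so Duhamel's formula shows that $e_n=W_n-{\cal J}_nf_n$ is negligible in $L^2$.

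To pass to $L^1$ we bound the moments $m_i=\||{\bf x}|^iW_n\|_2$. The kick conjugates $q+ip$ into $q+ip+iK\sin q\cos(\hbar\hat k/2)$. The added operator and its commutator with $q+ip$ are bounded. The rotation preserves $|{\bf x}|$, and the diffusion is a Gaussian average of translations. Thus in one step $m_0$ does not grow, $m_1$ grows by at most $Cm_0$, and $m_2$ grows by at most $C(m_0+m_1)$. Hence $m_2\le Cn^2\hbar^{-1/2}$ and $\||{\bf x}|^2e_n\|_2\le C\hbar^{-5}$. The classical case is the same without the cosine. Applying the Cauchy--Schwarz inequality inside and outside a disk, and optimizing its radius, gives $\|e_n\|_1^2\le C\|e_n\|_2\||{\bf x}|^2e_n\|_2$. \epf

We say that $f$ has {\it size} $a$ at time $n$, and write $f=\cO_n(a)$, if
\begin{equation}
\label{size}
\|y^iI^j\partial_y^k\partial_I^lf\|_1\le C_{ijkl}\;a\,(nL_n)^i\,L_n^j\,\ell_n^{-k}\,w_n^{-l}\qquad\mbox{for all } i,j,k,l\ge0.
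\end{equation}
The sizes at times $n$ and $n+1$ are equivalent. An operator {\it costs} $v$ if it turns size $a$ into size $va$. Thus $y$, $I$, $\partial_y$ and $\partial_I$ cost $nL_n$, $L_n$, $1/\ell_n$ and $1/w_n$. A smooth coefficient with bounded derivatives costs one, as long as $\ell_n\lesssim1$. If $\lambda_n\le A$ and $L_n\lesssim\hbar^\sigma$, a function of bounded size satisfies Eq.~(\ref{crude}).

The {\it frozen} equations are obtained from Eq.~(\ref{sub}) as follows. We keep the third order part of the $\hbar^2$ term in (a) and the second order part in (c), with coefficients evaluated at $y=I=0$. In (b) we replace $b(I)$ by $\beta I$. These equations reproduce Eq.~(\ref{rec}).

\begin{lemma}
\label{lem:frozen}
Let $1\le j\le n$ and $\lambda_n\le A$. The frozen evolution from any instant of step $j$ to any later instant of step $n$ maps $\cO_j(a)$ to $\cO_n(a)$. Its quantum and classical versions differ by $\cO_n(\lambda_na)$. The first statement also holds for ${\cal P}^{n-j}$, where
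\[
{\cal P}=e^{D\bar g\partial_I^2}\,e^{-\beta I\partial_y}.
\]
\end{lemma}

\pf The evolution is a shear $B^t$ with $0\le t\le n$, followed by a convolution with a Gaussian probability measure, followed by a cubic phase multiplier. The shear replaces the weight $y$ by $y+t\beta I$. The variances of the Gaussian are $O(Dn^3)$ in $y$ and $O(Dn)$ in $I$. Both are compatible with the weights in Eq.~(\ref{size}).

For the derivatives there are two cases. If $\ell_n^2\le8^3\ell_j^2$, we let them act on the sheared function. Then $\partial_y$ gives a factor $1/\ell_j\lesssim1/\ell_n$, and $\partial_I$ gives $1/w_j+|\beta|n/\ell_j\lesssim1/w_n$. Otherwise $n>8j$ and $Dn^3\ge\ell_n^2/2$. By Eq.~(\ref{hypo}) the Gaussian then has covariance at least $c\,{\rm diag}(\ell_n^2,w_n^2)$, and we let the derivatives act on it. Only the diffusion in $I$ was used here, so ${\cal P}$ is covered too.

By Eq.~(\ref{cubicbound}), the multiplier is $e^{i\lambda_n\tilde Z(\xi)}$ with $\xi=(\ell_nk_y,w_nk_I)$ and a bounded cubic form $\tilde Z$. Incomplete substeps at the two ends do not alter this, since a single kick and a partial shear respect the bounds $O(n^r)$ on the coefficients. We write the multiplier as $e^{i\lambda_n\tilde Z}(1+|\xi|^2)^{-m}$ times $(1+|\xi|^2)^m$. The second factor is a differential operator of cost one. The first is a convolution on the scales $(\ell_n,w_n)$. For $m$ large, its rescaled kernel has bounded absolute moments up to any prescribed order. So the multiplier costs one. Finally, $e^{i\lambda_n\tilde Z}-1=i\lambda_n\tilde Z\int_0^1e^{is\lambda_n\tilde Z}ds$ costs $\lambda_n$. \epf

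\subsection{The localized packet}

\begin{proposition}
\label{prop:short}
Fix $A,\sigma>0$. Suppose that $\lambda_n\le A$ for $n\le n_1$ and that
\[
n_1L_{n_1}+E\lesssim\hbar^\sigma,\qquad\mbox{where}\quad E=\sum_{n=1}^{n_1}nL_n\lambda_n .
\]
Then for $1\le n\le n_1$ there are approximate solutions $f_n$ and $f_n^{cl}$, in the sense of Lemma~\ref{lem:transfer}, with $f_n^{cl}=\cO_n(1)$ and $f_n-f_n^{cl}=\cO_n(\lambda_n+E)$. Moreover $|\cD_n-\cD_n^{\rm lin}|\le CE$.
\end{proposition}

\pf Let $\gamma$ and $\gamma+u$ be the classical and quantum frozen solutions. Then $\gamma=\cO_n(1)$ and $u=\cO_n(\lambda_n)$ by the proof of Lemma~\ref{lem:frozen}, since Eq.~(\ref{cubicbound}) holds for $j=0$ as well. Also $\|u_n\|_1=\cD_n^{\rm lin}$.

{\it The first step.} Put ${\sf m}(x)=24[x-2\sin(x/2)]/x^3$, which has bounded derivatives and ${\sf m}(0)=1$. Since $\partial_p$ commutes with the classical kick,
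\[
W_1-W_1^{cl}=-\frac{K\hbar^2}{24}\,({\bf R}{\bf e}_p\cdot\nabla)^3\,e^{D\Delta}{\cal U}v,\qquad
v=\sin q\;{\sf m}(\hbar\hat k)\int_0^1e^{s{\cal H}}W_0\,ds .
\]
Measure distances from the central orbit in units of $\sqrt\hbar$. In these units $\Phi$ is uniformly bi-Lipschitz. Both its nonlinear part and the multiplier ${\cal H}$ are $\sqrt\hbar$ times functions with polynomially bounded derivatives. Therefore ${\cal U}W_0$ is the linearly transported Gaussian, and ${\cal U}v$ is $\sin q_0$ times this Gaussian, with errors $O(\sqrt\hbar)$ in every rescaled Schwartz seminorm. After the heat convolution the same holds on the scale $L_1$.

A cutoff near ${\bf x}_1$ has a negligible effect. The change to $(y,I)$ is affine up to a relative error $O(L_1)$. The function $u_1$ equals its first order term up to $\cO_1(\lambda_1^2)$, and $\lambda_1\le\sqrt\hbar\le L_1$. We may thus take
\begin{equation}
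\label{init}
f_1^{cl}=\gamma_1+\cO_1(L_1),\qquad f_1-f_1^{cl}=u_1+\cO_1(\lambda_1L_1).
\end{equation}

{\it The perturbation.} Let ${\cal V}$ be the generator in Eq.~(\ref{sub}) minus the frozen one. A coefficient minus its frozen value costs $nL_n$. In (a), ${\cal V}$ therefore costs $\lambda_n(nL_n+w_n+\hbar^2/w_n^2)\lesssim nL_n\lambda_n$, where we used $\hbar^2/w_n^2=\lambda_nw_n$. The three terms come from the freezing, the lower order derivatives and the higher Moyal terms. In (b) it costs $L_n^2/\ell_n\le L_n$. In (c) it costs $DnL_n/w_n^2+D/w_n\lesssim L_n$. The sum of these costs over $n\le n_1$ is $O(\hbar^\sigma)$.

Take an initial value $\cO_1(a_0)$ and a source $\cO_n(a_n)$. By Lemma~\ref{lem:frozen} and Duhamel's formula, the frozen equations have a solution $f^{(0)}$ of size $a_0+\sum_{j\le n}a_j$. Let $f^{(i+1)}$ solve them with source ${\cal V}f^{(i)}$ and zero initial value. Each iteration gains a factor $\hbar^\sigma$. So $\sum_{i<J}f^{(i)}$ solves Eq.~(\ref{sub}) with the given data, up to a negligible residual, and it has the same size as $f^{(0)}$.

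{\it The two solutions.} We apply this to the classical equation, with source ${\cal V}\gamma$ and the initial error in Eq.~(\ref{init}). This gives $f^{cl}=\gamma+r$ with $r=\cO_n(nL_n)$. Let ${\cal H}^0$ be the frozen generator of (a). Up to a negligible term, the residual of $f^{cl}+u$ in the quantum equation is
\[
-({\cal H}_J-{\cal H}^0)f^{cl}-{\cal H}^0r-{\cal V}u=\cO_n(nL_n\lambda_n),
\]
where the first two terms occur only in (a). We remove this residual, and the initial error $\cO_1(\lambda_1L_1)$, by the same iteration. The result is $f=f^{cl}+u+\cO_n(E)$.

Lemma~\ref{lem:transfer} now gives $\cD_n=\|{\cal J}_nu_n\|_1+O(E)$. Negligible terms are absorbed because $E\ge\lambda_1L_1\ge\hbar^2/2$. Since $nL_n\lesssim\hbar^\sigma$, the $L^1$ norm of $u_n$ outside a fixed neighborhood of the origin is negligible. So we may drop ${\cal J}_n$. \epf

\subsection{The separation time}

Let $D=0$, or more generally $D/\hbar^{3/2}\to0$, and take $n_1=\lfloor t\,\hbar^{-1/6}\rfloor$ with $t$ fixed. For $n\le n_1$ we have $\lambda_n\le\hbar^{1/2}n^3\le t^3$ and $L_n\lesssim\hbar^{1/2}$. Proposition~\ref{prop:short} thus applies with $E=O(\hbar^{1/6})$. When $n\hbar^{1/6}$ is bounded below, Lemma~\ref{lem:lin} evaluates $\cD_n^{\rm lin}$, and the second term of $s_n^2$ is relatively small because $Dn^3/\hbar\to0$. When $n\hbar^{1/6}$ is small, both $\cD_n^{\rm lin}$ and the value of $\Psi$ below are $O(\hbar^{1/2}n^3)$. Finally, $n\omega$ becomes dense in any window whose length diverges, and $\Psi$ is a continuous increasing bijection of $[0,\infty)$. We have proved the following.

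\begin{theorem}
\label{thm:sep}
Let $\hbar\to0$ with $D/\hbar^{3/2}\to0$. For every fixed $t$, uniformly in $1\le n\le t\,\hbar^{-1/6}$,
\begin{equation}
\cD_n=\Psi\!\left(\frac{(2g_0\beta^2)^{3/2}}{24}\,\Gamma(n\omega)\,\hbar^{1/2}n^3\right)+o(1).
\end{equation}
For every level $d>0$, the first kick with $\cD_n\ge d$ is
\begin{equation}
n_s=[1+o(1)]\left(\frac{24\,\Psi^{-1}(d)}{\Gamma_*}\right)^{1/3}\frac{\hbar^{-1/6}}{|\beta|\sqrt{2g_0}} .
\end{equation}
\end{theorem}

In terms of the Lamb--Dicke parameter, $n_s\propto\eta^{-1/3}$. This fixes the asymptotic value of the exponent that was fitted in Ref.~\cite{TW} for packets on regular orbits.

\section{Decoherence: the scaling law in a diffusive environment}
\label{sec:long}

Fix $0<\epsilon\le1/10$ and $A>0$. Assume that
\begin{equation}
\label{regime}
0<D\le\hbar^\epsilon,\qquad \zeta\le A,
\end{equation}
and put $N=\lfloor D^{-1+\epsilon}\rfloor$ and $n_1=\lceil D^{-1/5}\rceil$. The bound on $\zeta$ implies $\hbar\lesssim D^{2/3}$, and so $N\le\hbar^{-2}$. Since $Dn^3\le\ell_n^2$, we have for all $n$
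\begin{equation}
\label{lam}
\lambda_n\le\zeta\,\frac{\ell_1}{\ell_n}\le\zeta,\qquad \frac{\ell_1}{\ell_n}\lesssim D^{-1/6}n^{-3/2}.
\end{equation}
For $n\le n_1$ we have $L_n\lesssim D^{1/3}$. Hence
\begin{equation}
\label{E}
n_1L_{n_1}\lesssim D^{2/15},\qquad E\lesssim\zeta D^{1/6}n_1^{1/2}\lesssim\zeta D^{1/15},
\end{equation}
and Proposition~\ref{prop:short} applies up to $n_1$. At later times the packet wraps around the curve, and we average the coefficients instead of freezing them.

\subsection{The evolution at long times}

For $n_1\le n\le N$ define
\[
\nu_n=\frac{L_n}{\ell_n},\qquad \mu_n=\nu_n+L_n,\qquad
\varrho=\max_n\mu_n+\sum_{n=n_1}^N\nu_n\mu_n .
\]
We have $1/n\le\nu_n$ and $\lambda_n\le\zeta\nu_n$. By Eq.~(\ref{lam}) and the choice of $n_1$, also $\nu_n\le1/n+\ell_1/\ell_n\lesssim n^{-2/3}$. Thus $\sum\nu_n^2\lesssim D^{1/15}$. Moreover
\[
\sum\nu_nL_n\le\sum\frac{\hbar+Dn}{D^{1/2}n^{3/2}}\lesssim D^{1/6}+\sqrt{DN}.
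\]
It follows that
\begin{equation}
\label{rho}
\varrho\lesssim D^{\epsilon/2}\le\hbar^{\epsilon^2/2}.
\end{equation}

We seek solutions of the two-scale form
\[
f_n(y,I)=F|_n(y,I)\equiv F_n(n\omega+y,\,y,\,I),
\]
where $F_n(\phi,y,I)$ has period $2\pi$ in $\phi$. Let $\delta F_n=F_{n+1}-F_n$. We say that the sequence $F$ has size $a_n$ if
\[
\partial_\phi^i\,\delta^jF_n=\cO_n(a_n\nu_n^j)\qquad\mbox{for all } i,j\ge0,
\]
uniformly in $\phi$ and in $n_1\le n\le N$. The sequences below are defined for all $n\ge n_1$, but are estimated only in this range. Expanding in a Fourier series in $\phi$, we find
\begin{equation}
\label{diag}
\|I^j\partial^{\bf a}(F|_n)\|_1\lesssim a_nL_n^jw_n^{-|{\bf a}|},\qquad F|_{n_1}=\cO_{n_1}(a_{n_1}).
\end{equation}
The second bound uses $\ell_{n_1}\le1$.

In Eq.~(\ref{sub}), $\partial_y$ becomes $\partial_\phi+\partial_y$. This costs $1+1/\ell_n\le\mu_n/w_n$. The coefficients become functions of $(\phi,I)$ that do not depend on $n$. Each costs one, and differs from its value at $I=0$ by a term of cost $L_n$. Denoting by $\{v\}$ an operator of cost $v$, the three generators are
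\begin{equation}
\label{gens}
{\cal H}_J=\hbar^2h(\phi)\partial_I^3+\{\lambda_n\mu_n\},\qquad
-b(I)(\partial_\phi+\partial_y)=\{\mu_n\},\qquad
D\Delta=Dg(\phi+\omega)\partial_I^2+\{\nu_n\mu_n\}.
\end{equation}
The two displayed leading terms cost $\lambda_n$ and $1/n$, and both are $O(\nu_n)$. By Eq.~(\ref{cobound}),
\begin{equation}
\label{h}
h(\phi)=\tfrac1{24}[\Gamma(\phi+\omega)-\Gamma(\phi)].
\end{equation}

We replace the flow of each substep by its Taylor polynomial in $s$ of degree $J-1$. This leaves residuals of relative size $\mu_n^J$, which are negligible. Let ${\cal B}$ be the product of the three polynomials at $s=1$, and let $({\cal T}F)(\phi)=F(\phi+\omega)$. The jump at the end of a step is then the restriction of
\[
({\cal L}F)_n={\cal T}F_{n+1}-{\cal B}F_n .
\]
Omitting (a) defines ${\cal B}^{cl}$ and ${\cal L}^{cl}$. Since $\delta$ and ${\cal B}-1$ cost at most $\mu_n$,
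\begin{equation}
\label{L1}
{\cal L}={\cal T}-1+\{\mu_n\}.
\end{equation}

On functions independent of $\phi$ we can say more. The second generator is then $-\beta I\partial_y+\{L_n\nu_n\}$. In any product of generators, the first one to act costs $\nu_n$ and each later one costs at most $\mu_n$. Also ${\cal P}=1-\beta I\partial_y+D\bar g\partial_I^2+\{\nu_n^2\}$, by Taylor's formula with integral remainder. Thus, for such functions,
\begin{equation}
\label{L2}
({\cal L}F)_n=F_{n+1}-{\cal P}F_n-{\cal N}F_n+\{\nu_n\mu_n\}F_n,\qquad
{\cal N}=D[g(\phi+\omega)-\bar g]\partial_I^2+\hbar^2h(\phi)\partial_I^3 .
\end{equation}
The operator ${\cal N}$ costs $\nu_n$, and its coefficients have zero mean.

\begin{lemma}
\label{lem:avg}
Let $a\lesssim1$. Take an initial value $f^{\rm in}=\cO_{n_1}(a)$ and a source $Y$ of size $a\nu_n$, whose mean satisfies $\bar Y_n=\cO_n(a_n)$ with $\sum_na_n\le a$. Then there is a sequence $F$ of size $a$, with $F-\bar F$ of size $a\nu_n$, such that ${\cal L}F-Y$ and $F|_{n_1}-f^{\rm in}$ have negligible size. The same holds for ${\cal L}^{cl}$.
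\end{lemma}

\pf Define a sequence independent of $\phi$ by $F^{(0)}_{n_1}=f^{\rm in}$ and $F^{(0)}_{n+1}={\cal P}F^{(0)}_n+\bar Y_n$. Lemma~\ref{lem:frozen} gives $F^{(0)}_n=\cO_n(a)$. The bounds on its differences follow by induction from $\delta F^{(0)}=({\cal P}-1)F^{(0)}+\bar Y$. So the sequence has size $a$.

Next solve
\[
({\cal T}-1)F^{(1)}=Y-\bar Y+{\cal N}F^{(0)}
\]
by a Fourier series in $\phi$. The right side has zero mean and size $a\nu_n$. By Eq.~(\ref{dioph}), there is a solution with zero mean and the same size.

Equations (\ref{L1}) and (\ref{L2}) show that ${\cal L}(F^{(0)}+F^{(1)})-Y$ has size $a\nu_n\mu_n$. The initial error is $F^{(1)}|_{n_1}=\cO_{n_1}(a\nu_{n_1})$. These errors satisfy the hypotheses of the lemma with $a$ replaced by $a\varrho$. We repeat the construction $J$ times and use Eq.~(\ref{rho}). \epf

\begin{proposition}
\label{prop:long}
Under the conditions (\ref{regime}), $|\cD_n-\cD_n^{\rm lin}|\le C\zeta D^{\epsilon/2}$ for all $1\le n\le N$.
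\end{proposition}

\pf For $n\le n_1$ this follows from Proposition~\ref{prop:short} and Eq.~(\ref{E}). To continue, apply Lemma~\ref{lem:avg} to ${\cal L}^{cl}$, with initial value $f^{cl}_{n_1}$ and no source. We obtain $F^{cl}$ of size one, with $F^{cl}-\bar F^{cl}$ of size $\nu_n$.

The quantum solution is $F^{cl}+G$, provided that $G|_{n_1}=f_{n_1}-f_{n_1}^{cl}$ and ${\cal L}G=({\cal B}-{\cal B}^{cl})F^{cl}$, up to negligible terms. By Eq.~(\ref{gens}), this source is $\hbar^2h(\phi)\partial_I^3\bar F^{cl}$ plus a term of size $\lambda_n\mu_n$. Put
\[
G^{(0)}=\frac{\hbar^2}{24}\,\Gamma(\phi)\,\partial_I^3\bar F^{cl},
\]
which has size $\lambda_n\le\zeta\varrho$. By Eqs.~(\ref{h}) and (\ref{L1}), ${\cal L}G^{(0)}$ equals the source up to a term of size $\lambda_n\mu_n\le\zeta\nu_n\mu_n$. The initial value that remains to be matched has size $\lambda_{n_1}+E$. So Lemma~\ref{lem:avg} applies with $a=\zeta\varrho+E$, and it completes $G^{(0)}$ to a solution $G$ of size $\zeta\varrho+E\lesssim\zeta D^{\epsilon/2}$.

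By Eq.~(\ref{diag}), both solutions satisfy the hypotheses of Lemma~\ref{lem:transfer}. Hence $\cD_n\lesssim\zeta D^{\epsilon/2}$ for $n_1\le n\le N$. In the same range, Lemma~\ref{lem:lin} gives $\cD_n^{\rm lin}\lesssim\lambda_n\lesssim\zeta D^{\epsilon/2}$. \epf

\subsection{The scaling parameter and the noise threshold}

We can now state the main result. Recall that the initial coherent state is centered on a smooth Diophantine invariant curve with nonzero twist.

\begin{theorem}
\label{thm:main}
Fix $0<\epsilon\le1/10$ and $A>0$. Let $\hbar\to0$ with $0<D\le\hbar^\epsilon$, and let $\cD_{\max}$ be the maximum of $\cD_n$ over $1\le n\le D^{-1+\epsilon}$.

(i) If $\zeta\le A$, then $c\,\zeta\le\cD_{\max}\le C\zeta$.

(ii) If $\zeta\le A$ and $D/\hbar\to0$, then $\cD_n=\Psi(z_n)+o(\zeta)$ uniformly in this range of $n$, with $z_n$ given by Eq.~(\ref{zn}). Moreover,
\begin{equation}
\label{peak}
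\cD_{\max}=[1+o(1)]\;\Psi\!\left(\frac{|\beta|\sqrt{g_0}\;\Gamma_*}{12\sqrt6\;\bar g}\,\frac{\hbar^{3/2}}{D}\right),
\end{equation}
and the maximum is attained at $n=[1+o(1)]\,n_{\rm peak}$, where
\begin{equation}
n_{\rm peak}=\left(\frac{3\hbar}{2\beta^2g_0\,\bar g\,D}\right)^{1/3}.
\end{equation}

(iii) If $\zeta\to\infty$, then $\cD_{\max}\to\infty$.

In particular, $\cD_{\max}\to0$ if and only if $D/\hbar^{3/2}\to\infty$.
\end{theorem}

\pf In (i) and (ii), Proposition~\ref{prop:long} allows us to replace $\cD_n$ by $\cD_n^{\rm lin}$.

For (ii), put $t=n(D/\hbar)^{1/3}$. Then
\[
\lambda_n=\frac{\hbar^{3/2}}{D}\,\frac{t^3}{(1+t^3)^{3/2}},\qquad \zeta=[1+o(1)]\,\frac{\hbar^{3/2}}D .
\]
For $t$ in a compact subset of $(0,\infty)$ we have $n\to\infty$ and $Dn/\hbar\to0$, so Lemma~\ref{lem:lin} gives the profile. Outside a large such set, both $\cD_n^{\rm lin}$ and $\Psi(z_n)$ are $O(\lambda_n)$, which is an arbitrarily small multiple of $\zeta$. This proves the uniform formula.

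As a function of real $n$, $s_n$ has its unique minimum at $n_{\rm peak}$, where $s_n^3=\sqrt{3/2}\;\bar gD\sqrt\hbar/(|\beta|\sqrt{g_0})$. In a window around $n_{\rm peak}$ whose length diverges but is $o(n_{\rm peak})$, the largest value of $|\Gamma(n\omega)|$ tends to $\Gamma_*$. Since $\Psi$ increases strictly and is asymptotically linear at zero, this gives both the height and the position of the maximum.

The upper bound in (i) follows from Lemma~\ref{lem:lin} and Eq.~(\ref{lam}). Suppose that the lower bound fails along a sequence. By (ii), $D/\hbar$ must then be bounded below along it. Let $j$ be the first index with $\sin q_j\ne0$, which exists because the orbit is dense in a closed curve. Then $Z_{j+1}$ is a fixed nonzero cubic form and $\Sigma_{j+1}\asymp(\hbar+D){\bf 1}$. So $\cD_{j+1}^{\rm lin}\asymp\hbar^2(\hbar+D)^{-3/2}\asymp\zeta$, a contradiction.

Finally, $\zeta\to\infty$ implies $D/\hbar^{3/2}\to0$, and (iii) follows from Theorem~\ref{thm:sep}. \epf

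\section{Final remarks}
\label{sec:final}

On a KAM curve of the KHO, the quantum to classical transition is governed by $\zeta=\hbar^2/(D\sqrt{\hbar+D})$. Two facts produce this law. First, the quantum corrections of successive kicks telescope, and for $D\ll\hbar$ what remains is set by the curvature at the present position of the packet. The distance therefore follows $\hbar^2/w_n^3$, where $w_n$ is the present thickness of the packet, and it does not accumulate. Second, a shear thins the packet only as $\sqrt\hbar/n$, while the noise thickens it as $\sqrt{Dn}$. For $D\ll\hbar$ the smallest thickness is of order $\hbar^{1/6}D^{1/3}$. This exceeds the thickness $\sqrt D$ left by exponential contraction, which is the one behind $\chi$. The agreement is even recovered after it is lost: for $D$ equal to a small fixed multiple of $\hbar^{3/2}$, the distance reaches a large value near $n_{\rm peak}$ and then becomes small again.

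These results are consistent with the simulations of Ref.~\cite{TW}. The parameters listed for the curves collapsed in Fig.~6 of that work all satisfy $D>\hbar/4$. In that range $\zeta$ and $\chi$ are comparable, and $(\hbar/D)^{1/3}$ is at most of order one, in line with the observation that the position of the peak hardly depends on $\eta$. However, $\chi$ does not control the transition for all types of dynamics. It diverges both for $D=\hbar^{7/5}$ and for $D=\hbar^2$, while $\cD_{\max}$ tends to zero in the first case and to infinity in the second.

Our constants depend on the curve. We have not treated packets centered at an elliptic fixed point or inside a chaotic layer. Nor have we treated times of order $1/D$ and beyond, when the noise carries the state into other regions of phase space. Finally, the necessity of $D\gg\hbar^{3/2}$ refers to the distance $\cD_n$, which resolves interference fringes. Fixed smooth observables may agree with their classical values under weaker noise.

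\end{document}
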